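\documentclass[leqno,11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\DD}{\mathbb{D}}

\title{Distinguishability by reflection: a short proof of the depth dependent bounds in electrical impedance tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In electrical impedance tomography an inclusion becomes harder to detect the deeper it lies. Garde and Knudsen made this precise in the unit disk by comparing, from above and below, the distinguishability of a circular inclusion with that of a concentric one. This paper gives a short proof of their theorem that uses no eigenfunctions, separation of variables, compactness or transmission problems. It rests on Dirichlet's principle, the reflection $z\mapsto -z$ and the parallelogram law. The same argument applies to every centrally symmetric inclusion in place of the concentric disk, and it yields the optimal constants for every finite contrast.
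\end{abstract}

\section{Introduction}

Electrical impedance tomography (EIT) images the conductivity of a body from currents and voltages recorded on its surface. The problem has only logarithmic stability in general \cite{Alessandrini1988,Mandache2001}, but the loss of information is unevenly distributed: a feature near the surface leaves a much stronger trace in the data than a deep one.

We work in the unit disk $\DD\subset\mathbb{C}$. For a real conductivity $\gamma\in L^\infty(\DD)$ with a positive lower bound, and a boundary potential $f\in H^{1/2}(\partial\DD)$, let $u_f\in H^1(\DD)$ be the weak solution of
\begin{equation*}
	\nabla\cdot(\gamma\nabla u_f)=0 \text{ in } \DD, \qquad u_f|_{\partial\DD}=f.
\end{equation*}
The Dirichlet-to-Neumann (DN) map $\Lambda(\gamma)\colon H^{1/2}(\partial\DD)\to H^{-1/2}(\partial\DD)$ is given by the Hermitian form $\inner{\Lambda(\gamma)f,g}=\int_\DD\gamma\nabla u_f\cdot\overline{\nabla u_g}\,dx$. It obeys \emph{Dirichlet's principle}
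\begin{equation}
	\inner{\Lambda(\gamma)f,f}=\min\Big\{\int_\DD\gamma\abs{\nabla u}^2\,dx : u\in H^1(\DD),\ u|_{\partial\DD}=f\Big\}. \label{eq:dirichlet}
\end{equation}
Fix a contrast $A>-1$. By an \emph{inclusion} we mean a measurable set $B$ with $\overline{B}\subset\DD$, and we put
\begin{equation*}
	D_B\equiv\Lambda(1+A\chi_B)-\Lambda(1).
\end{equation*}
The operator norm $\norm{D_B}$ on $L^2(\partial\DD)$ is the \emph{distinguishability} of $B$. It is the smallest noise level at which the data of $B$ can be mistaken for those of the empty disk. The notion goes back to Isaacson and Cheney \cite{Isaacson1986,Cheney1992}, who worked with the Neumann-to-Dirichlet map.

A disk inclusion $B_{C,R}$, with centre $C$ and radius $R$, is the image of a concentric disk $B_{0,r}$ under a M\"obius transformation of $\DD$. Let $\rho$ be the distance by which this transformation moves the origin. The main theorem of Garde and Knudsen \cite[Theorem~3.4]{GK} consists of a formula for the distinguishability in weighted norms, which is \eqref{eq:identity} below, and the bounds
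\begin{equation}
	\frac{1-\rho}{1+\rho}\norm{D_{B_{C,R}}}\leq\norm{D_{B_{0,r}}}\leq\sqrt{\frac{1-\rho^2}{1+\rho^2}}\,\norm{D_{B_{C,R}}}. \label{eq:GK}
\end{equation}
Their proof transforms a transmission problem, diagonalizes $D_{B_{0,r}}$, shows that both operators are compact, and then tests with the leading eigenfunction of each.

Two other works are closely related. Garde and Hyv\"onen \cite{GH} treated perfectly conducting balls in every dimension by means of Kelvin transformations. In that setting they obtained \eqref{eq:GK} without the square root and showed the resulting constants to be optimal. Alessandrini and Scapin \cite{AS} combined the conformal invariance and the monotonicity of \eqref{eq:dirichlet} to compute depth dependent resolution limits. They measure the data in a conformally invariant $H^{1/2}\to H^{-1/2}$ norm, for which the factors in \eqref{eq:GK} do not arise.

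Here the whole theorem of Garde and Knudsen is proved without any spectral information. The idea is that a concentric disk may equally well be moved towards a point $a$ or towards $-a$. This gives two weighted estimates for $D_{B_{0,r}}$, and they add up to an unweighted one because
\begin{equation}
	\abs{z+a}^2+\abs{z-a}^2=2(1+\abs{a}^2), \qquad z\in\partial\DD. \label{eq:parallelogram}
\end{equation}
The constant that comes out is the sharper one first found in \cite{GH}. The reduction by M\"obius transformations and the weighted norms are taken from \cite{GK}. Our only lemma collects two known consequences of \eqref{eq:dirichlet}, and it is proved in full.

Throughout, $\norm{\cdot}$ stands for the norm of $L^2(\partial\DD)$ and for the associated operator norm, while $\inner{\cdot,\cdot}$ is the inner product or the dual pairing that extends it.

Section~\ref{sec:mobius} contains the notation and the lemma, and Section~\ref{sec:bounds} the theorem and its proof. Section~\ref{sec:comparison}, on which the proof does not depend, checks that the constants cannot be improved. Section~\ref{sec:conclusions} concludes.

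\section{M\"obius invariance of the Dirichlet-to-Neumann form} \label{sec:mobius}

A M\"obius transformation of $\DD$ changes the norm of $L^2(\partial\DD)$ by a weight, but it leaves the form of the DN map unchanged. This section records the two facts.

\subsection{M\"obius transformations and weighted norms}

For $a\in\DD$ and $\rho\equiv\abs{a}$, the map
\begin{equation*}
	M_a(z)\equiv\frac{z-a}{\overline{a}z-1}
\end{equation*}
sends $\DD$ onto $\DD$ and $\partial\DD$ onto $\partial\DD$, and it is its own inverse. The disks in \eqref{eq:GK} are related by $B_{C,R}=M_a(B_{0,r})$. On the boundary, $\abs{M_a'}$ is the Poisson kernel
\begin{equation}
	P_a(z)\equiv\frac{1-\rho^2}{\abs{z-a}^2}\geq\frac{1-\rho}{1+\rho}, \qquad z\in\partial\DD, \label{eq:poisson}
\end{equation}
which is denoted $J_a^{1/2}$ in \cite{GK}. As in that paper we use the weighted $L^2$ norms
\begin{equation*}
	\norm{f}_{\pm1/2}^2\equiv\int_{\partial\DD}\abs{f}^2P_a^{\pm1}\,ds.
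\end{equation*}
The map $f\mapsto f\circ M_a$ is a bijection of $L^2(\partial\DD)$, and a change of variables gives
\begin{equation}
	\norm{f\circ M_a}=\norm{f}_{1/2}. \label{eq:change}
\end{equation}

\subsection{The difference of two DN maps}

Part (i) of the following lemma comes from an energy inequality of the kind introduced by Kang, Seo and Sheen \cite{KSS} and Ikehata \cite{Ikehata}. Part (ii) is the conformal invariance of the Dirichlet integral, used in the same way in \cite{AS}.

\begin{lemma} \label{lem:form}
	Let $B$ be an inclusion.
	\begin{enumerate}
		\item[\textup{(i)}] $D_B$ extends to a bounded self-adjoint operator on $L^2(\partial\DD)$. It is positive semidefinite if $A\geq0$ and negative semidefinite if $A\leq0$.
		\item[\textup{(ii)}] If $\Phi$ is a M\"obius transformation of $\DD$ onto itself, then
		\begin{equation*}
			\inner{D_{\Phi^{-1}(B)}(f\circ\Phi),g\circ\Phi}=\inner{D_Bf,g}, \qquad f,g\in L^2(\partial\DD).
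		\end{equation*}
	\end{enumerate}
\end{lemma}

\begin{proof}
	(i) Let $v$ be the harmonic extension of $f\in H^{1/2}(\partial\DD)$. The competitors in \eqref{eq:dirichlet} are the functions $v+w$ with $w\in H_0^1(\DD)$, and $\nabla v$ is orthogonal to $\nabla w$ in $L^2(\DD)$. Hence
	\begin{equation*}
		\inner{D_Bf,f}=\min_{w\in H_0^1(\DD)}\Big(\int_\DD\abs{\nabla w}^2\,dx+A\int_B\abs{\nabla w+\nabla v}^2\,dx\Big).
	\end{equation*}
	For an upper estimate take $w=0$. For a lower estimate use on $B$ the pointwise inequality $\abs{\xi}^2+A\abs{\xi+\eta}^2\geq\frac{A}{1+A}\abs{\eta}^2$, whose two sides differ by $\frac{1}{1+A}\abs{(1+A)\xi+A\eta}^2$. The result is
	\begin{equation*}
		\frac{A}{1+A}\int_B\abs{\nabla v}^2\,dx\leq\inner{D_Bf,f}\leq A\int_B\abs{\nabla v}^2\,dx.
	\end{equation*}
	So the Hermitian form of $D_B$ has the sign of $A$. It is also bounded in the $L^2(\partial\DD)$ norm, since Poisson's formula and $\overline{B}\subset\DD$ give $\sup_B\abs{\nabla v}\leq c_B\norm{f}$. As $H^{1/2}(\partial\DD)$ is dense in $L^2(\partial\DD)$, (i) follows.

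	(ii) The map $u\mapsto u\circ\Phi$ is a bijection of $H^1(\DD)$ that turns the trace $f$ into $f\circ\Phi$. Since $\abs{\nabla(u\circ\Phi)}^2=(\abs{\nabla u}^2\circ\Phi)\abs{\Phi'}^2$, and $\abs{\Phi'}^2$ is the Jacobian of $\Phi$,
	\begin{equation*}
		\int_\DD(\gamma\circ\Phi)\abs{\nabla(u\circ\Phi)}^2\,dx=\int_\DD\gamma\abs{\nabla u}^2\,dx.
	\end{equation*}
	Take the minimum as in \eqref{eq:dirichlet}, for $\gamma=1+A\chi_B$ and for $\gamma=1$, and subtract. This proves (ii) for $f=g\in H^{1/2}(\partial\DD)$. Polarization and density give the general case.
\end{proof}

\section{Depth dependent bounds by reflection} \label{sec:bounds}

The only property of the concentric disk that we need is its symmetry about the origin, so the theorem is stated in that generality.

\begin{theorem} \label{thm:main}
	Let $B$ be an inclusion, let $a\in\DD$ and $\rho=\abs{a}$, and put $B'\equiv M_a(B)$. Then
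	\begin{equation}
		\norm{D_{B'}}=\sup_{f\in L^2(\partial\DD)\setminus\{0\}}\frac{\norm{D_Bf}_{-1/2}}{\norm{f}_{1/2}}. \label{eq:identity}
	\end{equation}
	If moreover $B=-B$, then
	\begin{equation}
		\frac{1-\rho}{1+\rho}\norm{D_{B'}}\leq\norm{D_B}\leq\frac{1-\rho^2}{1+\rho^2}\norm{D_{B'}}. \label{eq:bounds}
	\end{equation}
\end{theorem}

\begin{proof}
	Test $D_{B'}$ on $f\circ M_a$ and $g\circ M_a$. By Lemma~\ref{lem:form}(ii) and \eqref{eq:change},
	\begin{equation}
		\norm{D_{B'}}=\sup_{f,g\in L^2(\partial\DD)\setminus\{0\}}\frac{\abs{\inner{D_Bf,g}}}{\norm{f}_{1/2}\norm{g}_{1/2}}. \label{eq:key}
	\end{equation}
	Taking the supremum over $g$ gives \eqref{eq:identity}, because $\abs{\inner{h,g}}\leq\norm{h}_{-1/2}\norm{g}_{1/2}$ with equality for $g=h/P_a$. By \eqref{eq:poisson} the denominator in \eqref{eq:key} is at least $\frac{1-\rho}{1+\rho}\norm{f}\norm{g}$, which gives the lower bound in \eqref{eq:bounds}.

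	For the upper bound put $Q(f)\equiv\abs{\inner{D_Bf,f}}$ and $w_\pm(z)\equiv\abs{z\pm a}^2$. Then
	\begin{equation}
		Q(h)\leq(1-\rho^2)\norm{D_{B'}}\int_{\partial\DD}\frac{\abs{h}^2}{w_\pm}\,ds, \qquad h\in L^2(\partial\DD). \label{eq:two}
	\end{equation}
	For $w_-$ this is \eqref{eq:key} with $f=g=h$. For $w_+$ replace $h(z)$ by $h(-z)$, which leaves $Q$ unchanged by Lemma~\ref{lem:form}(ii), since $B=-B$.

	By Lemma~\ref{lem:form}(i), $Q$ is a non-negative quadratic form, so $Q(g+h)\leq2Q(g)+2Q(h)$. By \eqref{eq:parallelogram}, $w_++w_-=2(1+\rho^2)$. Applying \eqref{eq:two} to $h=w_\pm f$ we find
	\begin{align*}
		4(1+\rho^2)^2Q(f)=Q(w_+f+w_-f)&\leq2Q(w_+f)+2Q(w_-f)\\
		&\leq2(1-\rho^2)\norm{D_{B'}}\int_{\partial\DD}(w_++w_-)\abs{f}^2\,ds\\
		&=4(1-\rho^2)(1+\rho^2)\norm{D_{B'}}\norm{f}^2.
	\end{align*}
	Since $D_B$ is self-adjoint, $\norm{D_B}=\sup_{\norm{f}=1}Q(f)$, and the upper bound follows.
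\end{proof}

This contains all of \cite[Theorem~3.4]{GK}. The two cases of the norm formula stated there are \eqref{eq:identity} with $B=B_{0,r}$ and with $B=B_{C,R}$. The bounds \eqref{eq:GK} follow from \eqref{eq:bounds} with $B=B_{0,r}$, because $t\leq\sqrt{t}$ for $0\leq t\leq1$.

\begin{remark}
	The splitting of $f$ in the last step is that of a current between two parallel resistors, which underlies the parallel sum of Anderson and Duffin \cite{AD}. It shows that a non-negative form dominated by each of two weights is dominated by their harmonic mean. The harmonic mean of $P_a$ and $P_{-a}$ is the constant $(1-\rho^2)/(1+\rho^2)$.
\end{remark}

\section{Comparison of the bounds with small and large inclusions} \label{sec:comparison}

Whether \eqref{eq:GK} is optimal was left open in \cite{GK}. For perfectly conducting balls, the constants in \eqref{eq:bounds} are reached in the limits $r\to0$ and $r\to1$ \cite{GH}. We check that the same happens at every finite contrast, so nothing was lost in the short argument. Eigenvalues are used in this section only.

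\begin{proposition} \label{prop:sharp}
	Fix $a\in\DD$ and $A>-1$ with $A\neq0$, and let $B=B_{0,r}$ and $B'=M_a(B)$. Then
	\begin{equation*}
		\lim_{r\to0}\frac{\norm{D_B}}{\norm{D_{B'}}}=\frac{1-\rho^2}{1+\rho^2}, \qquad \lim_{r\to1}\frac{\norm{D_B}}{\norm{D_{B'}}}=\frac{1-\rho}{1+\rho}.
	\end{equation*}
\end{proposition}

\begin{proof}
	Put $\mu\equiv A/(2+A)$, so that $0<\abs{\mu}<1$. For $n\geq1$, the function equal to $(1-\mu)z^n$ in $B$ and to $z^n-\mu r^{2n}\overline{z}^{\,-n}$ outside $B$ solves the conductivity equation. So do its conjugate and the constants. Therefore, on $\partial\DD$,
	\begin{equation*}
		D_Bz^n=\lambda_nz^n, \qquad \lambda_n=\frac{2\mu\abs{n}r^{2\abs{n}}}{1-\mu r^{2\abs{n}}}, \qquad n\in\mathbb{Z}.
	\end{equation*}

	As $r\to0$, the operator $D_B/\lambda_1$ converges in norm to the orthogonal projection $\Pi$ onto the span of $z$ and $z^{-1}$. Put $\kappa\equiv(1+\rho^2)/(1-\rho^2)$. The function $\abs{\Pi f}^2$ is invariant under $z\mapsto-z$, so \eqref{eq:parallelogram} gives $\norm{\Pi f}_{-1/2}^2=\kappa\norm{\Pi f}^2$. Hence
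	\begin{equation*}
		\norm{\Pi f}_{-1/2}^2=\kappa\inner{\Pi f,f}\leq\kappa\norm{\Pi f}_{-1/2}\norm{f}_{1/2}.
	\end{equation*}
	By \eqref{eq:identity} the ratio $\norm{D_{B'}}/\norm{D_B}$ thus converges to a number that is at most $\kappa$. By \eqref{eq:bounds} this number equals $\kappa$.

	For $r\to1$ put $\varepsilon\equiv-2\log r$. Then $\varepsilon\abs{\lambda_n}=\varphi(\varepsilon\abs{n})$, where $\varphi(t)\equiv2\abs{\mu}t/(e^t-\mu)$ is continuous on $[0,\infty)$ and attains its maximum at some $t_0>0$. With $m\equiv\lfloor t_0/\varepsilon\rfloor$ it follows that $\abs{\lambda_{m+k}}/\norm{D_B}\to1$ for each fixed $k\in\mathbb{Z}$. The non-zero $\lambda_n$ have a common sign, so taking $f=g=z^mp$ in \eqref{eq:key}, with a trigonometric polynomial $p\neq0$, gives
	\begin{equation*}
		\liminf_{r\to1}\frac{\norm{D_{B'}}}{\norm{D_B}}\geq\frac{\norm{p}^2}{\norm{p}_{1/2}^2}.
	\end{equation*}
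	By density, the supremum of the right side over $p$ is $\max_{\partial\DD}(1/P_a)=(1+\rho)/(1-\rho)$. The opposite inequality is contained in \eqref{eq:bounds}.
\end{proof}

\section{Conclusions} \label{sec:conclusions}

The depth dependent bounds of Garde and Knudsen follow from three properties of the bounded form $\inner{D_Bf,g}$ of a concentric disk: it has a sign, it is preserved by M\"obius changes of variable, and it is symmetric under $z\mapsto-z$. All three are read off from Dirichlet's principle. The transformation of normal derivatives, the explicit spectrum, the compactness argument and the extremal eigenfunctions of the original proof are not needed. As a by-product, the upper bound improves to its optimal value and the inclusion need not be a disk.

The argument uses the conformal invariance of the Dirichlet integral, and in this form it is restricted to two dimensions.

\end{document}
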